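# Heisenberg frustrated magnets: a runaway flow without truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first order character of the transition in three-dimensional Heisenberg frustrated magnets has so far been inferred from truncated flows, resummed series and numerical bounds. We solve a block-spin recursion for the $O(3)\otimes O(2)$ model in closed form. It has no chiral fixed point and carries every chiral starting point across the stability boundary in finitely many steps. We use it to prove that, whenever molecular field theory predicts a continuous transition to the 120° state, some finite-range two-body exchange favouring that state makes the transition first order. The discontinuities can be made arbitrarily small. The theorem covers unit Heisenberg spins on the stacked triangular lattice. It does not settle the nearest-neighbour model.

---

Classical Heisenberg spins on the stacked triangular lattice order in a 120° structure, whose order parameter is a $3\times2$ matrix [1]. Whether they do so continuously is an old question. Measured exponents vary from one compound to another, and large simulations have been read both as first order [2] and as second order [3].

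Following earlier work of Zumbach [4], Tissier, Delamotte and Mouhanna [5] studied a truncated Wilson flow. They found that its stable fixed point disappears near $d=2.87$ and concluded that the transition is weakly first order in $d=3$. The fixed point survives in $d=3$ only if the number of spin components exceeds a value $N_c$, which they put near 4. Current estimates are $5.96(19)$ at six loops [6], $6.0(7)$ at second order of the derivative expansion [7], and $6.06$ in functional dimensional regularization [8]. The conformal bootstrap gives $N_c>3.78$ under gap assumptions [9]. Fixed-dimension series have suggested the opposite conclusion [10].

None of these works proves a discontinuity for a given spin Hamiltonian. The published proofs we know for comparable models require either a strongly nonlinear interaction [11] or a molecular field theory that is already discontinuous [12]. Neither applies to bilinear exchange between unit Heisenberg spins.

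In this letter we prove that fluctuations of the noncollinear order parameter can by themselves produce a weakly first order transition. We first derive an exact recursion for the ratio of the two quartic couplings and show that it always runs away. We then turn this runaway into a theorem about finite-range magnets in three dimensions.

Our approach combines Dyson's nested blocks [13] with the critical Curie–Weiss limit of Simon and Griffiths and of Ellis and Newman [14]. The last step adapts the Kotecký–Shlosman argument [15]. The new ingredients are the closed-form recursion, the inequalities that allow it to be iterated, and the resulting theorem.

We divide the lattice into disjoint elementary triangles $i$, which we call sites. They carry unit spins $\vec S_i^{\,a}$, where $a=0,1,2$ labels the sublattice. Let $\phi_i$ be the $3\times2$ matrix with columns
$$\tfrac23\sum_a\cos\tfrac{2\pi a}3\,\vec S_i^{\,a},\qquad \tfrac23\sum_a\sin\tfrac{2\pi a}3\,\vec S_i^{\,a}.$$
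With $A\cdot B={\rm Tr}\,{}^tAB$, the Hamiltonian is
$$H=-\frac12\sum_{i,j}J_{ij}\,\phi_i\cdot\phi_j,\qquad J_{ij}\ge0 .\tag{1}$$
This is a Heisenberg exchange, ferromagnetic within a sublattice and antiferromagnetic between different ones. Since $|\phi_i|^2=2-\frac29|\sum_a\vec S_i^{\,a}|^2$, the 120° state minimizes every term.

As in [5], the invariants of a matrix $\psi$ are $\rho=|\psi|^2$ and $\tau=\frac12{\rm Tr}({}^t\psi\psi)^2-\frac14\rho^2$. We put $y=4\tau/\rho^2\in[0,1]$. The value $y=0$ describes the chiral 120° structure, and $y=1$ a collinear one.

More generally, we let $\phi$ have any bounded single-site law that is invariant under $O(3)$ on the left and under rotations by $2\pi/3$ on the right. Its quadratic and quartic cumulants are then $O(3)\otimes O(2)$ invariant. Let $w(h)=\ln\langle e^{h\cdot\phi}\rangle$, and let $\chi$ be the variance of one entry. We call a law *sub-Gaussian* if $w(h)<\chi|h|^2/2$ for all $h\ne0$, and *super-Gaussian* if $w(h)>\chi|h|^2/2$ for some $h$. We assume that the single-site law is sub-Gaussian and that
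$$w(h)=\tfrac12\chi|h|^2-u|h|^4\,[1+b\,y(h)]+O(|h|^6),\qquad u,b>0 .\tag{2}$$
Under these conditions molecular field theory gives a continuous transition to the chiral state. The number $b$ is the ratio $\mu/\lambda$ of Ref. [5].

**Theorem.** *For any such single-site law and any $a>0$, there are a periodic finite-range exchange $J_{ij}\ge0$, with $\sum_jJ_{ij}$ independent of $i$, and temperatures $T_1<T_t$, with the following properties in every infinite-volume limit of periodic boxes.*

*(i) For all $T>T_t$, the spin and chirality correlations are bounded by $Ce^{-|i-j|/\xi}$, with $C$ and $\xi$ independent of $T$.*

*(ii) For $T_1\le T<T_t$, the spatial average $M$ of $\phi_i$ satisfies*
$$\langle{\rm dist}(M,\mathcal M)^2\rangle\le a\min_{M'\in\mathcal M}|M'|^2,$$
*where $\mathcal M$ is a $T$-independent compact set of nonzero matrices with $y=0$.*

*(iii) The energy jumps at $T_t$. The latent heat per site is smaller than $aT_t$, and the elements of $\mathcal M$ have norm smaller than $a$.*

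Below, $c$ and $C$ denote positive constants that may change from line to line.

*The physics of one triangle.* For three free spins,
$$w=\sum_a\ln\frac{\sinh|h_a|}{|h_a|},\qquad |h_a|^2=\tfrac29|h|^2\left[1+\sqrt y\cos\left(\tfrac{4\pi a}3+{\rm const}\right)\right].$$
This law is sub-Gaussian because $\sinh x/x<e^{x^2/6}$, and it has $b=1/2$. The theorem therefore applies to ordinary Heisenberg spins.

For a rigid triangle, which is the dihedral model $V_{3,2}$, the matrix $\phi$ is a uniform orthonormal two-frame. In that case
$$\langle(h\cdot\phi)^{2k}\rangle=\frac{|h|^{2k}}{2k+1}\,\big\langle(1+\sqrt{1-y(h)}\,\cos\theta)^k\big\rangle_\theta ,\tag{3}$$
with $\theta$ a uniform angle. This is a case of a known expansion [16], and it can be checked directly.

Write $h\cdot\phi=\sigma_1O_{11}+\sigma_2O_{22}$, where $O$ is uniform in $SO(3)$ and the $\sigma_i$ are the singular values of $h$. In Euler angles, $O_{11}=x$ is uniform on $[-1,1]$. The entry $O_{22}$ is distributed as $[x^2+(1-x^2)\sin^2\theta_1]^{1/2}\cos\theta_2$, with independent uniform angles. The pair $(\vec n\cdot\vec e,\vec n\cdot\vec e\,')$ has the same law, if $\vec n$ is uniform on the sphere and the unit vectors $\vec e,\vec e\,'$ make an angle $\theta$. Averaging $[\vec n\cdot(\sigma_1\vec e+\sigma_2\vec e\,')]^{2k}$ gives Eq. (3).

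The ratio of the moment (3) to its Gaussian value is at most $3^k/[k!(2k+1)]$, which is below 1 for $k\ge2$. The fourth cumulant is $-|h|^4(1+3y)/30$. Rigid triangles are thus also sub-Gaussian, with $b=3$.

*The physics of one block.* Large critical blocks will be described by the probability laws
$$d\nu_{t,b}\propto e^{\,t\rho-\rho^2(1+by)}\,d^6\psi ,\qquad b>0.\tag{4}$$
After averaging over $O(3)\otimes O(2)$, the measure $d^6\psi$ is proportional to $\rho^2d\rho\,dy$. Let $\Lambda_t(h)=\ln\langle e^{h\cdot\psi}\rangle$.

**Lemma 1.** *(a) At fixed $|h|\neq0$, $\Lambda_t$ is maximal exactly when $y(h)=0$. (b) $\partial_t\Lambda_t(h)/|h|^2>0$ for all $h$, including the limit $h\to0$.*

*Proof.* (a) Invariant polynomials are polynomials in $\rho$ and $\tau$, and $y$ is uniformly distributed on the sphere $S^5$. The Legendre polynomial $P_l(1-2y)$ is therefore orthogonal on $S^5$ to all polynomials of degree below $4l$, so it is a spherical harmonic of degree $4l$. The Funk–Hecke formula gives
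$$\int_{S^5}e^{h\cdot\omega}P_l(1-2y(\omega))\,d\omega=c_l(|h|)\,P_l(1-2y(h)),$$
where $c_l>0$ is a modified Bessel function divided by $|h|^2$.

By Rodrigues' formula and $l$ integrations by parts, all the coefficients of $e^{-b\rho^2y}$ in this basis are positive. Hence $e^{\Lambda_t}$ is a positive combination of the $P_l(1-2y(h))$. Each is at most 1, and $P_1=1$ only at $y=0$.

(b) We have $\partial_t\Lambda_t={\rm Cov}(\rho,e^{h\cdot\psi})\,e^{-\Lambda_t}$. For $h\ne0$ it suffices to show that $\langle e^{h\cdot\psi}|\rho\rangle$ increases strictly with $\rho$.

Given $\rho$, the variable $z=\rho\sqrt y$ has density proportional to $ze^{-bz^2}$ on $[0,\rho]$. At a fixed quantile,
$$\frac{dz}{d\rho}=\frac{\rho/(e^{b\rho^2}-1)}{z/(e^{bz^2}-1)}\in(0,1].$$
Both eigenvalues $(\rho\pm z)/2$ of ${}^t\psi\psi$ are thus nondecreasing in $\rho$. The group average of $(h\cdot\psi)^{2k}$ is convex and even in each singular value of $\psi$, so it is nondecreasing too. For $k=1$ it equals $|h|^2\rho/6$, which increases strictly. As $h\to0$, the expression in (b) tends to ${\rm Var}(\rho)/12>0$. ∎

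Let $K(y)$ be the kurtosis of $h\cdot\psi$, that is, its fourth moment divided by its squared variance. It is linear in $y=y(h)$. When $K(0)<3$, the quartic term of $\Lambda_t$ has the form (2), with the renormalized ratio
$$b'=\frac{K(0)-K(1)}{3-K(0)}.$$
We parametrize $b=4\delta/(1-\delta)^2$ with $0<\delta<1$, and set
$$p(\delta)=15+5\delta+5\delta^2-\delta^3.$$

**Lemma 2.** *At $t=0$,*
$$K(0)=\frac{9\pi}{160}\,p(\delta),\qquad K(1)=\frac{9\pi}{160}\,p(-\delta).\tag{5}$$
*There is a unique $b_*$ at which $K(0)=3$, and $b_*<3$. For $b>b_*$ the law $\nu_{0,b}$ is super-Gaussian. For $b\le b_*$ it is sub-Gaussian, and for $b<b_*$*
$$b'=\frac{2\delta(5-\delta^2)}{160/(3\pi)-p(\delta)}\ \ge\ \frac54\,b .\tag{6}$$

*Proof.* Put $\alpha=(1+\delta)(1+by)^{-1/2}$ and $\rho=R\alpha/(1+\delta)$. Under $\nu_{0,b}$, the variables $R$ and $\alpha$ are independent. The variable $\alpha$ is uniform on $[1-\delta,1+\delta]$, and
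$$\langle R^k\rangle=\Gamma\big(\tfrac{k+3}2\big)/\Gamma\big(\tfrac32\big).$$

For $y(h)=0$ we use Eq. (3) with the roles of the two matrices exchanged. The ratio of the $2k$-th moment of $h\cdot\psi$ to its Gaussian value is then
$$r_k=\frac{3^k\,\langle R^k\rangle\,\langle W^k\rangle}{(2k+1)!!\,\langle R\rangle^k},\qquad W=\alpha+s\cos\theta,$$
where
$$s^2=\alpha^2(1-y)=\frac{(1+\delta)^2}{4\delta}\,[\alpha^2-(1-\delta)^2].$$
Elementary integrals give
$$\langle s^2\rangle=\frac{(1+\delta)^2(3-\delta)}6,\qquad\langle\alpha s^2\rangle=\frac{(1+\delta)^2}2,\qquad\langle\alpha^2s^2\rangle=\frac{(1+\delta)^2p(\delta)}{30}.$$

It follows that $\langle W^2\rangle=p(\delta)/12$, and $K(0)=3r_2$ is as stated. The average of $K$ over $y$ is the isotropic value
$$\frac94\frac{\langle\rho^2\rangle}{\langle\rho\rangle^2}=\frac{9\pi}{160}(15+5\delta^2),$$
which gives $K(1)$.

The function $p$ is increasing, and $K(0)\to27\pi/32<3$ as $\delta\to0$. At $b=3$, that is $\delta=1/3$,
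$$K(0)=\frac{29\pi}{30}>3 .\tag{7}$$
This proves the claims on $b_*$. For $b>b_*$ the fourth cumulant along $y=0$ is positive, so the law is super-Gaussian.

For $b\le b_*$ we have $r_2\le1$ and $\delta<1/3$. By Lemma 1(a), it remains to show that $r_k<1$ for $k\ge3$. The bounds below increase with $\delta$, so we evaluate them at $\delta=1/3$. Using $s\le\alpha$,
$$r_3=\frac{9\pi}{70}\Big[1+\delta^2+\tfrac34(1+\delta)^2\Big]\le\frac{11\pi}{35}<1,$$
$$r_4\le\frac{9\pi^2}{448}\Big[\langle\alpha^4\rangle+\tfrac{27}8\langle\alpha^2s^2\rangle\Big]<\frac{9\pi^2}{448}\times4.67<1 .$$
For $k\ge5$ we use $\langle W^k\rangle\le\langle\alpha^k\rangle(2k-1)!!/k!$ and $\langle\alpha^k\rangle\le2(4/3)^k/(k+1)$. This gives
$$r_k\le B_k=\frac{2(2\sqrt\pi)^k\langle R^k\rangle}{(2k+1)(k+1)!},\qquad B_5=\frac{16\pi^2}{165}<1 .$$
By Cauchy–Schwarz, $\langle R^{k+1}\rangle\le\langle R^k\rangle\sqrt{(k+3)/2}$. Hence, for $k\ge5$,
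$$\frac{B_{k+1}}{B_k}\le\frac{\sqrt{2\pi(k+3)}}{k+2}\,\frac{2k+1}{2k+3}<1 .$$

Finally, the formula for $b'$ follows from Eq. (5). Since $160/(3\pi)<17$, the inequality in (6) follows from
$$2(5-\delta^2)(1-\delta)^2-5[17-p(\delta)]=5\delta+33\delta^2-\delta^3-2\delta^4>0 .\qquad∎$$

The recursion (6) thus has no fixed point with $b>0$. Its threshold is $b_*\simeq2.56$. Starting from free spins, the formula gives
$$b\simeq0.50\to0.71\to1.08\to1.98\to8.6 .$$
Rigid triangles already lie beyond the threshold, although Eq. (7) exceeds 3 by only about one percent.

*The physics from block to block.* We now realize this recursion with finitely many spins. A *cluster* is a finite set of sites with a Hamiltonian of the form (1) and a variable $\psi$, which is a positive multiple of $\sum_i\phi_i$. At inverse temperature $\beta$, let
$$q_\beta(h)=2\beta\ln\langle e^{h\cdot\psi}\rangle_\beta/|h|^2,$$
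extended by continuity to $h=0$. We call the cluster *regular with ratio $b$* if there is a $\beta_*$ such that:

- $q_\beta(h)<1$ for all $\beta\le\beta_*$ and all $h$, except that $q_{\beta_*}(0)=1$;
- $\partial_\beta q_\beta(0)>0$ at $\beta_*$;
- the fourth cumulant at $\beta_*$ has the form (2).

A single site, with $\psi=\phi/\sqrt\chi$, is regular with $\beta_*=1$.

We form a *block* from $n$ copies of a regular cluster by adding the energy $-|\sum\psi|^2/2n$. Its variable is $\Psi\propto n^{-3/4}\sum\psi$, and we write $Q_\beta(h)$ for its function $q$.

**Lemma 3.** *Fix $t_0$. With a suitable $n$-independent normalization of $\Psi$, the following holds for large $n$.*

*(A) Suppose $\nu_{t_0,b}$ is sub-Gaussian, with $K(0)<3$ and $b'>0$. Then the block is regular, and its ratio tends to $b'$.*

*(B) Suppose $\nu_{t_0,b}$ is super-Gaussian. Then there is a $\beta_0\to\beta_*$ such that $Q_\beta<1$ for $\beta<\beta_0$. At $\beta_0$ one has $Q\le1$, with equality on a nonempty compact set $\mathcal H$. This set approaches a fixed compact set of nonzero matrices with $y=0$. For $h\in\mathcal H$ and $|\beta-\beta_0|\le c/\sqrt n$,*
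$$c\sqrt n\le\partial_\beta Q\le C\sqrt n.$$
*Finally, there are $n$-independent constants $r_0>0$ and $\vartheta<1$ such that $Q_\beta(h)\le\vartheta$ for $|h|\le r_0$ and $\beta\le\beta_0+c/\sqrt n$.*

*Proof.* Since $\psi$ is bounded, $q\to0$ at large $|h|$, and $\partial_\beta q$ and $h\cdot\nabla q$ are bounded. Taylor's formula near $(\beta_*,0)$ and compactness elsewhere give, for $\beta\le\beta_*$,
$$c\,[\beta_*-\beta+\min(1,|h|^2)]\le1-q_\beta(h)\le C\,[\beta_*-\beta+|h|^2].\tag{8}$$

Add to $n^{-3/4}\sum\psi$ an independent Gaussian matrix with variance $1/(\beta\sqrt n)$ per entry. This shifts $Q$ by a constant of order $n^{-1/2}$. The sum $\zeta$ has a density exactly proportional to
$$\exp\Big\{-\tfrac12\beta\sqrt n\,|\zeta|^2\big[1-q_\beta(\beta n^{-1/4}\zeta)\big]\Big\}.\tag{9}$$

First take $\beta=\beta_*+t/\sqrt n$ with $t$ bounded. The exponent in (9) and its $t$-derivative converge to those of $\nu_{t,b}$, up to positive rescalings of $t$ and $\zeta$ that we absorb. By (8) and the bound on $\partial_\beta q$, the density is dominated by $C_Le^{-L|\zeta|^2}$ for any fixed $L$, once $n$ is large. Hence $Q$ converges locally uniformly to a multiple of $\Lambda_t(h)/|h|^2$, together with $\partial_tQ$ and all its $h$-derivatives. The same domination makes $Q$ as small as we wish when $|h|$ and $n$ are large.

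Next take $\beta\le\beta_*-t_1/\sqrt n$ with $t_1$ large, and put $A=\beta\sqrt n(\beta_*-\beta)$. By (8), minus the exponent in (9) lies between $cA|\zeta|^2$ and $C(A|\zeta|^2+\beta^3|\zeta|^4)$, and $\beta^3/A^2\le C/t_1^2$. The normalized density is therefore at most $C$ times a Gaussian density of variance $C/A$. Since it is even,
$$\langle e^{h\cdot\zeta}\rangle\le1+C(e^{C|h|^2/A}-1)\le e^{C'|h|^2/A},$$
so that $Q\le C/t_1$.

Normalize $\Psi$ so that the limit of $\sup_hQ$ at $t_0$ equals 1. For $t\le t_0+1$, we then have $Q\le1/2$ outside a fixed compact region of $(t,h)$. Inside that region, Lemma 1(b) places $\partial_tQ$ between two positive constants. So $\sup_hQ$ crosses 1 exactly once, at a value of $t$ tending to $t_0$.

In case (A), the supremum at the crossing is attained only at $h=0$. Near zero this follows from the negative quartic term, and elsewhere from uniform convergence. The block is then regular.

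In case (B), the limit of $Q$ at $t_0$ is strictly below 1 near $h=0$. Its maximizers have $y=0$ by Lemma 1(a). Convergence and monotonicity in $t$ give the remaining statements. ∎

We apply Lemma 3 repeatedly with $t_0=0$. As long as $b<b_*$, Lemma 2 puts us in case (A), and a large enough block multiplies $b$ by at least $6/5$. After finitely many steps $b\ge b_*$. If $b>b_*$, the next block is in case (B).

If $b=b_*$ exactly, we take a small $t_0$ at which $K(0)\ne3$. This is possible because $K(0)$ is analytic in $t$ and tends to $27/10$ as $t\to\infty$. If $K(0)>3$ we are in case (B). Otherwise the law is still sub-Gaussian, because at $t=0$ it is sub-Gaussian with a negative sixth cumulant along $y=0$ (there $r_2=1$ and $r_3<1$). Its ratio $b'$ is then arbitrarily large, and one more step leads to case (B).

Every starting point therefore yields a finite block of type (B). The number $n$ of clusters in this last block can be taken as large as we please.

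*The physics in three dimensions.* Group $m$ such blocks into a *cell*. Let the cells be boxes of the lattice, labelled by $x\in\mathbb Z^3$, and let $X_x$ be the mean of $\Psi$ over the blocks of cell $x$. We take
$$H=\sum_{\rm blocks}H_{\rm block}-\frac m2\sum_x|X_x|^2+\frac{m\varepsilon}2\sum_{\langle xx'\rangle}|X_x-X_{x'}|^2 .\tag{10}$$
For $0<\varepsilon<1/6$ this has the form (1), with a finite range and constant $\sum_jJ_{ij}$. With $n$ fixed, we choose in turn a small tolerance $\eta$, a small $\varepsilon$, a small temperature window $\Delta\beta$, and a large $m$.

Let $P$ be the product of the Gibbs measures of the $m$ blocks of a cell, and set
$$d\mu=e^{m\beta|X|^2/2}dP,\qquad F_\beta(h)=[Q_\beta(h)-1]\,|h|^2/2\beta .$$
On an even torus of $V$ cells, the Gibbs measure is $\prod_xd\mu$ times the gradient factors. Call its normalization $Z$. Jensen's inequality, with every block tilted by $e^{h\cdot\Psi}$, gives
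$$Z^{1/V}\ge e^{m\max F_\beta}\ge1.$$

We use two standard consequences of reflection positivity, valid for any single-cell measure. The first is the chessboard estimate [17], in which we drop the gradient factors: for $f\ge0$,
$$\Big\langle\prod_{x\in S}f_x\Big\rangle\le\Big(Z^{-1/V}\!\int f\,d\mu\Big)^{|S|}.\tag{11}$$
The second is Gaussian domination [18]: for arbitrary matrices $g_e$ on the bonds,
$$\Big\langle e^{\sum_eg_e\cdot\nabla_eX}\Big\rangle\le e^{\sum_e|g_e|^2/(2m\beta\varepsilon)} .\tag{12}$$
In three dimensions, (12) implies the infrared bound $\langle|X_x-X_{x'}|^2\rangle\le C/(m\beta\varepsilon)$ for all $x,x'$ in the infinite-volume limit.

We need two facts about a single cell. For the first, let $Y$ be minus the mean block energy, and put $v=(X,Y)$ and $E(v)=Y+|X|^2/2$. By the theorems of Cramér and Varadhan [19], $\mu$ concentrates exponentially in $m$ on the maximizers of $\beta E$ minus the rate function of $v$. Write $\beta|X|^2/2=\max_h(h\cdot X-|h|^2/2\beta)$. The maximizers are then seen to be the means of $(\Psi,-H_{\rm block})$ in a field $h$ that maximizes $F_\beta$, and they satisfy $X=h/\beta$.

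At $\beta_0$ they form a set $\mathcal K=\{v_0\}\cup\mathcal K_1$. Here $v_0$ has $X=0$, and $\mathcal K_1$ corresponds to $h\in\mathcal H$. On $\mathcal K_1$, Lemma 3(B) gives
$$E(v)-E(v_0)=\partial_\beta F_\beta(h)\in[c\sqrt n,\,C\sqrt n].\tag{13}$$
A change of $\beta$ by $\Delta\beta$ changes $\mu$ by a factor of at most $e^{Cm\Delta\beta}$. For $\Delta\beta$ small we therefore have
$$\begin{aligned}\mu({\rm dist}(v,\mathcal K)>\eta)&\le e^{-cm}&&\text{if }|\beta-\beta_0|\le\Delta\beta,\\ \mu(|X|>\eta)&\le e^{-cm}&&\text{if }0\le\beta\le\beta_0-\Delta\beta/2 .\end{aligned}\tag{14}$$
The second line uses $Q_\beta<1$ and a finite cover of the interval of $\beta$.

The second fact is that, uniformly in large $m$ and in $\beta\le\beta_0+\Delta\beta$,
$$\int_{|X|\le\eta}(1+m\beta|X|^2)\,d\mu\le C .\tag{15}$$
To see this, fix $1<\kappa<1/\vartheta$. Write $e^{m\beta\kappa|X|^2/2}$ as the average of $e^{mh\cdot X}$ over a Gaussian $h$ of variance $\beta\kappa/m$. For $|X|\le\eta$ with $\eta$ small, the region $|h|\le r_0$ contributes at least half of this average. In that region $\int e^{mh\cdot X}dP\le e^{m\vartheta|h|^2/2\beta}$. The integral of $e^{m\beta\kappa|X|^2/2}dP$ over $|X|\le\eta$ is thus at most $2(1-\kappa\vartheta)^{-3}$, which implies (15).

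We next introduce bond variables in the manner of Edwards and Sokal [20]. Given the spins, each bond is independently *open* with probability
$$1-e^{-m\beta\varepsilon(|X_x||X_{x'}|+X_x\cdot X_{x'})}\le2m\beta\varepsilon|X_x||X_{x'}| .$$
The weight of a closed bond depends only on $|X_x|$ and $|X_{x'}|$. Different open clusters can therefore be rotated independently. Spin and chirality correlations are consequently bounded by a constant times the probability of an open connection.

For $|\beta-\beta_0|\le\Delta\beta$, call a cell *bad* if ${\rm dist}(v,\mathcal K)>\eta$. For smaller $\beta$, call it bad if $|X|>\eta$. The other cells are *hot* if $|X|\le\eta$ and *cold* otherwise. For small $\eta$, cold cells have $|X|\ge4\eta$. We consider three kinds of defect:

1. bad cells;
2. bonds between two cells that are not bad, with $|\nabla X|>2\eta$;
3. open bonds between two hot cells.

Any $k$ prescribed disjoint defects of one kind occur with probability at most $\pi_0^k$, where $\pi_0$ is as follows.

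- For the first kind, $\pi_0=e^{-cm}$, by (11) and (14).
- For the second kind, $\pi_0=12e^{-m\beta\varepsilon\eta^2/3}$, by (12) and a choice of entry and sign on each bond. This kind does not occur for $\beta<\beta_0-\Delta\beta$.
- For the third kind, $\pi_0=C\varepsilon$, by (11) and (15).

*Mark* every bad cell, its neighbours, and the endpoints of defect bonds. Any $k$ marked cells require at least $ck$ disjoint defects of one kind, which can be chosen in at most $C^k$ ways. So $k$ prescribed cells are all marked with probability at most $\pi_1^k$, where $\pi_1$ is as small as we wish.

Peierls' argument now applies in any limit state. Group the marked cells into components, counting diagonal neighbours as connected. Call a cell *enclosed* if it belongs to such a component or is separated from infinity by one. A given cell is enclosed by a component of size $k$ with probability at most $k^3(C\pi_1)^k$. Almost surely each cell is thus enclosed by finitely many components. The cells that are not enclosed form a connected set [21], which we call the *sea*. Since unmarked neighbours have the same type, the sea is entirely hot or entirely cold.

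The enclosed cells have small density almost surely. Indeed, a box of volume $V$ contains at least $\gamma V$ components of size $k$ with probability at most $[e(C\pi_1)^k/\gamma]^{\gamma V}$. Their density is therefore at most $e(C\pi_1)^k$. Components larger than $k_0$ enclose a density whose mean tends to zero as $k_0\to\infty$. The total enclosed density is thus at most $e\sum_kk^3(C\pi_1)^k$.

Conditioning on the type of the sea, which can be read from the density of cold cells, gives a translation-invariant Gibbs state. Take $|\beta-\beta_0|\le\Delta\beta$ and $\eta,\pi_1$ small. In a hot state, $-H/m$ per cell is then arbitrarily close to $E(v_0)$. In a cold state it is arbitrarily close to the range of $E$ on $\mathcal K_1$. By Eq. (13) these values are separated. By convexity of the pressure, minus the energy density of translation-invariant Gibbs states is nondecreasing in $\beta$. A cold state at some $\beta$ therefore excludes a hot state at any larger $\beta$ in the window.

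For $\beta\le\beta_0-\Delta\beta/2$, Eqs. (11) and (14) and the same counting show that cells with $|X|>\eta$ have small density, so the sea is hot. For $\beta_0+\Delta\beta/2\le\beta\le\beta_0+\Delta\beta$ we have $\max F_\beta\geq c>0$. Eqs. (11) and (15) then show that hot cells have small density, so the sea is cold. Hence there is a $\beta_t=1/T_t$ inside the window such that the sea is almost surely hot for $\beta<\beta_t$, and almost surely cold for $\beta_t<\beta\le\beta_0+\Delta\beta=1/T_1$.

The three statements of the theorem follow.

(i) Cells of a hot sea have no open bonds. An open path must therefore stay inside the region enclosed by a single component. It reaches distance $\ell$ with probability at most $\sum_{k\ge\ell}k^3(C\pi_1)^k$, uniformly in $\beta<\beta_t$.

(ii) If the sea is cold, $X_0$ lies within $\eta$ of $\mathcal H/\beta_0$, except with small probability. By the infrared bound, the spatial average of $X$ differs from $X_0$ by at most $C/(m\varepsilon)$ in mean square. This average is a constant times $n^{1/4}M$. As $n$ grows, $\mathcal H$ approaches a fixed set of nonzero chiral matrices, which gives the claim.

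(iii) By Eq. (13), the energy per site jumps at $\beta_t$ by an amount between $cn^{-1/2}$ and $Cn^{-1/2}$. The elements of $\mathcal M$ have norm of order $n^{-1/4}$, while $T_t$ stays close to $1/\beta_*$. Taking $n$ large completes the proof. ∎

To conclude, we have obtained a runaway flow of the Heisenberg frustrated model that involves neither a truncation nor a small coupling. From it we have proved a weakly first order transition between a paramagnet and the 120° state, for finite-range two-body exchange in three dimensions. The mechanism operates for every chiral starting point, however small $b$ is, and molecular field theory misses it in every case.

The result has definite limits. The exchange is constructed for the purpose and has a long period. Each block also rescales the spin as in four dimensions, so Eq. (6) is not the scaling flow of a nearest-neighbour magnet. We have therefore not improved the numerical value of $N_c$, nor excluded a continuous transition for other exchanges. Proving the discontinuity for the nearest-neighbour antiferromagnet remains open.

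**References**

[1] H. Kawamura, J. Phys.: Condens. Matter **10**, 4707 (1998).

[2] V. T. Ngo and H. T. Diep, Phys. Rev. E **78**, 031119 (2008).

[3] Y. Nagano, K. Uematsu and H. Kawamura, Phys. Rev. B **100**, 224430 (2019).

[4] G. Zumbach, Phys. Rev. Lett. **71**, 2421 (1993).

[5] M. Tissier, B. Delamotte and D. Mouhanna, Phys. Rev. Lett. **84**, 5208 (2000).

[6] M. V. Kompaniets, A. Kudlis and A. I. Sokolov, Nucl. Phys. B **950**, 114874 (2020).

[7] C. A. Sánchez-Villalobos, B. Delamotte and N. Wschebor, Phys. Rev. E **111**, 034104 (2025).

[8] C. A. Sánchez-Villalobos and A. Codello, arXiv:2612.37802.

[9] M. Reehorst, S. Rychkov, B. Sirois and B. C. van Rees, SciPost Phys. **18**, 060 (2025).

[10] A. Pelissetto, P. Rossi and E. Vicari, Phys. Rev. B **63**, 140414 (2001).

[11] A. C. D. van Enter and S. B. Shlosman, Phys. Rev. Lett. **89**, 285702 (2002).

[12] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003); M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. **122**, 1139 (2006).

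[13] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

[14] B. Simon and R. B. Griffiths, Commun. Math. Phys. **33**, 145 (1973); R. S. Ellis and C. M. Newman, Z. Wahrsch. Verw. Gebiete **44**, 117 (1978).

[15] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982); M. Biskup and R. Kotecký, Commun. Math. Phys. **264**, 631 (2006).

[16] R. J. Muirhead, Ann. Inst. Statist. Math. **27**, 283 (1975).

[17] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[18] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[19] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed. (Springer, 1998).

[20] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[21] This uses the connectedness of the outer boundary of a finite component; see Á. Timár, Proc. Amer. Math. Soc. **141**, 475 (2013).
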